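\documentclass[12pt]{amsart}
\usepackage{amssymb,esint}
\calclayout
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\LIP}{LIP}

\title[Sharp fillings and the planar Loewner problem]{Sharp fillings, Poincar\'e inequalities, and the planar Loewner problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique and Gong proved that a closed set supports a $(1,q)$-Poincar\'e inequality if, at every scale, adding a small enough proportion $\epsilon$ of measure produces a set with a $(1,p)$-Poincar\'e inequality, where $p<q$. We show that it suffices for $C\epsilon^{1/p-1/q}$ to be small, where $C$ is the Poincar\'e constant of the enlarged set. We also prove the converse, so that this condition characterizes the $(1,q)$-Poincar\'e inequality among subsets of a $p$-PI space with the measure density property. A variant characterizes it among all closed doubling subsets.

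As an application we answer their planar Loewner problem. A closed subset of the plane is Ahlfors $2$-regular and Loewner if and only if its complementary components are uniformly relatively separated uniform quasidisks and satisfy an explicit length--area condition. The last condition cannot be replaced by Ahlfors regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Poincar\'e inequalities and fillings}

Throughout, $(X,d,\mu)$ is a complete metric space with a doubling measure, and $Y\subset X$ is a closed set with more than one point. We take up the problem that opens the paper \cite{EG} of Eriksson-Bique and Gong:

\begin{itemize}
\item[] \textit{Given a Poincar\'e inequality on $X$, what determines the exponents $q$ for which $Y$ inherits one?}
\end{itemize}

We write $\mu_Z$ for the restriction of $\mu$ to a set $Z$, and $u_E$ for the $\mu$-average of $u$ over $E$. For a Lipschitz function $u$ we put
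\[
g_u(x)=\Lip u(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)}.
\]

\begin{definition}
Let $Z\subset X$ be closed and $r_0\in(0,\infty]$. Let $B$ range over the balls centered on $Z$ of radius $r<r_0$. The set $Z$ is {\sc $D$-doubling at scale $r_0$} if $0<\mu_Z(2B)\le D\mu_Z(B)$. It satisfies a {\sc $(1,p)$-Poincar\'e inequality at scale $r_0$}, with constants $C,\lambda\ge1$, if
\[
\fint_B|u-u_{B\cap Z}|\,d\mu_Z\le Cr\Big(\fint_{\lambda B}g_u^p\,d\mu_Z\Big)^{1/p}
\]
for all Lipschitz $u$. If both hold with $r_0=\infty$, then $Z$ is {\sc $p$-PI}. Finally, $Z$ has the {\sc measure density property} if the ratio $\mu_Z(B)/\mu(B)$ is bounded below over all balls centered on $Z$ of radius at most $\diam Z$.
\end{definition}

\begin{definition}\label{def:fill}
Let $\epsilon\in(0,1)$ and $C\geq 1$. The set $Y$ is {\sc $(\epsilon,C)$-fillable up to scale $r_0$}, with data $(p,D,\lambda)$, if for each $r\in(0,r_0)$ there is a closed set $\Omega_r\supset Y$ such that
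\begin{enumerate}
\item $\mu(B(x,r)\cap\Omega_r\setminus Y)\le\epsilon\,\mu(B(x,r)\cap\Omega_r)$ for all $x\in Y$;
\item at scale $2r$, the set $\Omega_r$ is $D$-doubling and satisfies a $(1,p)$-Poincar\'e inequality with constants $(C,\lambda)$.
\end{enumerate}
\end{definition}

This is \cite[Definition 2.6]{EG}, except that we keep $C$ and $\lambda$ apart. The main result there \cite[Theorem 2.7]{EG} gives a local $(1,q)$-Poincar\'e inequality on $Y$ when $q>p$ and $\epsilon$ is below a threshold depending on $p,q,D,C$. For $q>1$ it recovers the Poincar\'e inequalities on the carpets of Mackay, Tyson and Wildrick \cite{MTW}, and it applies to many other sponges. The case $q=1$ for sponges is treated in \cite{EG2}. The theorem does not state how fast $C$ may grow as $\epsilon\to0$, and it comes with no converse. Our first two results supply both.

\begin{theorem}\label{thm:suff}
For all $D,\lambda\ge1$ there is $c=c(D,\lambda)>0$ with the following property. Let $1\le p<q<\infty$, and let $Y$ be $(\epsilon,C)$-fillable up to scale $r_0$ with data $(p,D,\lambda)$. If
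\[
C\,\epsilon^{\frac1p-\frac1q}\le c,
\]
then $Y$ is $2D$-doubling at scale $r_0$ and satisfies a $(1,q)$-Poincar\'e inequality at scale $r_0/(40\lambda)$.
\end{theorem}

\begin{theorem}\label{thm:char}
Let $1\le p<q<\infty$, let $X$ be $p$-PI, and let $Y$ have the measure density property. The following are equivalent, where fillability is meant with $r_0=\infty$.
\begin{itemize}
\item[(a)] $Y$ is $q$-PI.
\item[(b)] For some fixed data $(p,D,\lambda)$, the set $Y$ is $(\epsilon,C)$-fillable for pairs $(\epsilon,C)$ with $C\epsilon^{1/p-1/q}$ arbitrarily small.
\item[(c)] For some fixed data $(p,D,\lambda)$, some $A\geq 1$ and some $0<\beta<\frac1p-\frac1q$, the set $Y$ is $(\epsilon,A\epsilon^{-\beta})$-fillable for every $\epsilon\in(0,1)$.
\end{itemize}
\end{theorem}

In particular, every Ahlfors $n$-regular closed subset of $\R^n$ with a Poincar\'e inequality can be approximated from outside by sets with local $(1,1)$-Poincar\'e inequalities, and the rate of approximation determines its exponents. Since the $(1,1)$-inequality is a relative isoperimetric inequality \cite{KL}, this description is geometric. If $p>1$, the case $q=p$ is covered as well, because $X$ is $p_0$-PI for some $p_0<p$ by \cite{KZ}.

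The exponent in Theorem \ref{thm:suff} is optimal. Indeed, suppose that $Y$ is as in Theorem \ref{thm:char} and has a Poincar\'e inequality exactly for the exponents larger than $q$. Two squares meeting at a corner give an example with $q=2$ \cite[Example 2.10]{EG}. Then (c) provides fillings with $C\epsilon^{\beta}\to0$ for every $\beta>\frac1p-\frac1q$, although $Y$ is not $q$-PI.

We do not know whether measure density can be omitted from Theorem \ref{thm:char} as it stands. It can be omitted if one fills a single ball at a time; see Theorem \ref{thm:patch}, which applies to every closed doubling subset.

\subsection{The planar Loewner problem}

Question 1.6 of \cite{EG} asks for a classification of the closed sets $Y\subset\R^2$ that are Ahlfors $2$-regular and Loewner. Equivalently \cite{HK}, these are the Ahlfors $2$-regular sets that are $2$-PI for Lebesgue measure. Call the components of $\R^2\setminus Y$ the {\sc holes} of $Y$. Conditions (1) and (2) below are necessary for carpets \cite[Theorem 4.40]{EG}, and they become sufficient when the holes have small density, apart from boundedly many in each disk \cite[Theorems 1.8 and 4.46]{EG}. We replace that density hypothesis by an exact condition.

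A curve is {\sc $t$-essential} if it has diameter at least $t$ and is not contained in the open $t$-neighborhood of any single hole. We write $|F|$ for area, $\hat Y$ for the closure of $Y$ in the Riemann sphere $\hat{\mathbb C}$, and $q'=q/(q-1)$.

\begin{theorem}\label{thm:planar}
Let $1\le q\le2$. A closed set $Y\subset\R^2$ with more than one point is Ahlfors $2$-regular and $q$-PI if and only if the following hold.
\begin{enumerate}
\item For some $K$, every component of $\hat{\mathbb C}\setminus\hat Y$ is a $K$-quasidisk.
\item For some $s>0$, distinct holes satisfy $\dist(R,R')\ge s\min\{\diam R,\diam R'\}$.
\item For every $\delta\in(0,1)$ there is $\ell\in(0,1)$ with this property. For each disk $B$, of radius $r$, there is a union $F$ of holes such that
\[
|F|\le\delta\,\ell^{q'}r^2\qquad\text{and}\qquad\Ha\big(\gamma\cap(Y\cup F)\big)\ge\ell r
\]
for all $\delta r$-essential curves $\gamma\subset B$. For $q=1$ we read $\ell^{q'}=0$.
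\end{enumerate}
Among the sets satisfying \textup{(1)} and \textup{(2)}, the equivalence holds for all $q\in[1,\infty)$.
\end{theorem}

The Loewner case is $q=2$. There, (3) says that restoring holes of total area much smaller than $(\ell r)^2$ forces every essential curve to spend length $\ell r$ in the restored set. Condition (3) does not follow from (1), (2) and Ahlfors regularity. For $q=1$ this is known from \cite{MTW}, as pointed out in \cite{GR}. Example \ref{ex} shows it for every finite $q$, even with $s$ arbitrarily large.

\subsection{Methodology: truncation and duality}

The proof in \cite{EG} repairs curves. We repair functions instead, by Lipschitz truncation in the manner of Keith and Zhong \cite{KZ}, and measure oscillation as in Str\"omberg \cite{St}. Related iterations appear in \cite{EB,EG2}.

For the converse, a separation argument of Maurey's type \cite{Ma} turns the $(1,q)$-inequality into a weighted $(1,p)$-inequality. A Whitney extension, as in \cite{HKT}, yields one weight that serves all scales. We then fill $Y$ where the maximal function of the weight is large, using Rajala's device of balls with generically chosen radii \cite{Ra}. Hyde, Villa and Violo \cite{HVV} also enlarge sets to $1$-PI sets, but their theorem concerns uniformly rectifiable sets and does not ask that the added measure be small.

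In the plane we use the duality between flows in $Y$ and curves that cross the holes. For simply connected Sobolev extension domains, a duality of this kind underlies the curve condition of Koskela, Rajala and Zhang \cite{KRZ}.

\subsection{Organization of the paper}

Section \S\ref{sec:inter} collects standard facts and states the one-ball versions of our results. Section \S\ref{sec:suff} proves Theorem \ref{thm:suff}, and Section \S\ref{sec:conv} proves the converse statements. Section \S\ref{sec:planar} contains the planar classification and can be read independently of Section \S\ref{sec:conv}.

\section{Intermediate results}\label{sec:inter}

\subsection{Notation and standard facts}

Balls are open, $\LIP(u)$ is the global Lipschitz constant of $u$, and $M$ is the uncentered maximal operator of $X$. For a ball $B$ centered on $Y$, and for $z\in Z$, put
\[
\osc(u,B)=\fint_B|u-u_{B\cap Y}|\,d\mu_Y,\qquad M^Z_tf(z)=\sup_{0<\rho\le t}\fint_{B(z,\rho)}f\,d\mu_Z .
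\]
The following facts can be found in \cite{HKST}.

\begin{itemize}
\item[(F1)] At a density point of a set $Z$, the value of $\Lip u$ is the same in $Z$ as in $X$. By McShane extension we may therefore take all functions to be Lipschitz on $X$. Also, $g_u=g_v$ almost everywhere on $\{u=v\}$.
\item[(F2)] If $Z$ is $p$-PI, then for some $C,\lambda$, all Lipschitz $u$ and all $z,z'\in Z$,
\begin{equation}\label{eq:ptw}
|u(z)-u(z')|\le C\Delta\big(M^Z_{\lambda\Delta}g_u^p(z)^{1/p}+M^Z_{\lambda\Delta}g_u^p(z')^{1/p}\big),\qquad\Delta=d(z,z').
\end{equation}
\item[(F3)] A $p$-PI space is bi-Lipschitz equivalent to its length metric, which is geodesic. In a geodesic $p$-PI space, $\int_B|u-u_B|^p\,d\mu\le Cr^p\int_Bg_u^p\,d\mu$ for all balls $B$ of radius $r$.
\item[(F4)] A complete $q$-PI space with $q>1$ is $q_0$-PI for some $q_0<q$ \cite{KZ}.
\end{itemize}

The converse of (F2) is \cite[Lemma 5.15]{HK}. We recall its proof because we need linear dependence on $C$.

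\begin{lemma}\label{lem:ptw}
Let $Z$ be $D$-doubling at scale $10\lambda r$. Suppose that \eqref{eq:ptw} holds for all Lipschitz $u$ and all $z,z'\in Z$ outside a null set with $d(z,z')<2r$. Then $Z$ satisfies a $(1,p)$-Poincar\'e inequality at scale $r$ with constants $(AC,3\lambda)$, where $A=A(p,D,\lambda)$.
\end{lemma}

\begin{proof}
Let $B$ have radius $t<r$, and subtract from $u$ its median on $B\cap Z$. Apply \eqref{eq:ptw} to $u_k=\min\{(u-2^k)_+,2^k\}$. Up to a null set, the set where $M^Z_{2\lambda t}g_{u_k}^p\ge(2^k/4Ct)^p$ contains either $B\cap Z\cap\{u\ge2^{k+1}\}$ or $B\cap Z\cap\{u\le0\}$. The second set has at least the measure of the first. The weak type estimate therefore gives
\[
2^{kp}\mu_Z(B\cap\{u\ge2^{k+1}\})\le D^3(4Ct)^p\int_{3\lambda B}g_{u_k}^p\,d\mu_Z .
\]
Sum over $k\in\Z$, using $\sum_kg_{u_k}^p\le g_u^p$ almost everywhere, and repeat with $-u$.
\end{proof}

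\subsection{Poincar\'e inequalities via patches}

\begin{definition}
Let $B$ be a ball of radius $r$ centered on $Y$. A Borel set $F\subset X\setminus Y$ is an {\sc $(\epsilon,C)$-patch} for $B$, with data $(p,\lambda)$, if $\mu(F)\le\epsilon\mu_Y(B)$ and
\[
\osc(u,B)\le Cr\Big(\frac1{\mu_Y(B)}\int_{(\lambda B\cap Y)\cup F}g_u^p\,d\mu\Big)^{1/p}\quad\text{for all Lipschitz }u.
\]
\end{definition}

If $B$ has such a patch, then every Lipschitz $u$ satisfies
\begin{equation}\label{eq:star}
\osc(u,B)\le Cr\Big(\frac1{\mu_Y(B)}\int_{\lambda B}g_u^p\,d\mu_Y+\epsilon\LIP(u)^p\Big)^{1/p}.
\end{equation}
This consequence is all that we need for sufficiency.

\begin{proposition}\label{prop:main}
Let $Y$ be $D$-doubling at scale $r_0$, and let $1\le p<q<\infty$, $C,\lambda\ge1$ and $\epsilon\in(0,1)$. Suppose that \eqref{eq:star} holds for all Lipschitz $u$ and all balls centered on $Y$ of radius less than $r_0/(10\lambda)$. There is $c=c(D,\lambda)>0$ such that, if $C\epsilon^{1/p-1/q}\le c$, then $Y$ satisfies a $(1,q)$-Poincar\'e inequality at scale $r_0/(40\lambda)$.
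\end{proposition}

\begin{theorem}\label{thm:patch}
Let $1\le p<q<\infty$, let $X$ be $p$-PI, and let $Y$ be doubling at all scales. Then $Y$ is $q$-PI if and only if, for some fixed $\lambda$, there are pairs $(\epsilon,C)$ with $C\epsilon^{1/p-1/q}$ arbitrarily small such that every ball centered on $Y$ has an $(\epsilon,C)$-patch with data $(p,\lambda)$.
\end{theorem}

The ``if'' part follows from Proposition \ref{prop:main}. The other part is proved in \S\ref{sub:smooth}.

\section{Proof of the sharp filling theorem}\label{sec:suff}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Put
\[
\theta=\frac1{4D^2},\quad D_1=D^{\lceil\log_2(10\lambda)\rceil},\quad c=\frac{\theta}{1024D_1},\quad t=\frac{\theta}{512\,C\epsilon^{1/p}} .
\]
The hypothesis gives $\epsilon\le\theta/4$, $t\ge1$ and $\epsilon t^q\ge2D_1$. Below, $\omega$ is evaluated only on balls centered on $Y$ of radius less than $r_1=r_0/(10\lambda)$.

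\smallskip
\textbf{Step 1: Local oscillation.} Let $\omega(u,B)$ be the least $a\ge0$ for which some number $m_B$ satisfies
\[
\mu_Y(B\cap\{|u-m_B|>a\})\le\theta\mu_Y(B).
\]
If $B'\subset B$ and $\mu_Y(B)\le D^2\mu_Y(B')$, then the two exceptional sets cannot cover $B'\cap Y$. Hence $|m_B-m_{B'}|\le\omega(u,B)+\omega(u,B')$. Moreover, $m_{B(y,\rho)}\to u(y)$ as $\rho\to0$. Put
\[
S_R(y)=\sup_{0<\rho\le R}\omega(u,B(y,\rho))/\rho .
\]
For $y,z\in Y$ with $\Delta=d(y,z)<r_1/2$, telescoping over the balls $B(y,2^{1-j}\Delta)$ and $B(z,2^{-j}\Delta)$, $j\ge0$, gives
\begin{equation}\label{eq:tele}
|u(y)-u(z)|\le8\Delta\big(S_{2\Delta}(y)+S_{2\Delta}(z)\big).
\end{equation}

\smallskip
\textbf{Step 2: The iteration.} Let $C_1=(16CD_1/\theta)^q$. Consider the assertion that, for all Lipschitz $u$ and all $B=B(x,r)$,
\begin{equation}\label{eq:ind}
\mu_Y(B)\Big(\frac{\omega(u,B)}r\Big)^q\le C_1\int_{2\lambda B}g_u^q\,d\mu_Y+\eta\LIP(u)^q\mu_Y(2\lambda B).
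\end{equation}
It is trivially true for $\eta=1$. We assume it for some $\eta$ and prove it for $\eta/2$.

By homogeneity we may suppose that $\omega(u,B)=r$. Subtract from $u$ its median on $B\cap Y$. Then $|u|>r/2$ on more than a proportion $\theta$ of $B\cap Y$. After a change of sign if necessary, the function $f=\min\{u_+,r/2\}$ vanishes on at least half of $B\cap Y$ and equals $r/2$ on at least a proportion $\theta/2$ of it.

Apply the $5r$-covering lemma to the $2\lambda$-dilates of the balls $B(y,\rho)$ with
\[
y\in Y\cap\lambda B,\qquad\rho\le r/2,\qquad\omega(u,B(y,\rho))>t\rho .
\]
We obtain such balls $B_i$, of radii $\rho_i$, for which the balls $2\lambda B_i\subset2\lambda B$ are disjoint and $S_{r/2}\le t$ on
\[
G=Y\cap\lambda B\setminus\bigcup_i10\lambda B_i .
\]

Suppose first that $\sum_i\mu_Y(10\lambda B_i)>\epsilon\mu_Y(B)$. Applying \eqref{eq:ind} to each $B_i$ gives
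\[
\mu_Y(B)\le\frac{D_1}{\epsilon t^q}\sum_i\mu_Y(B_i)\Big(\frac{\omega(u,B_i)}{\rho_i}\Big)^q
\le\frac12\Big(C_1\int_{2\lambda B}g_u^q\,d\mu_Y+\eta\LIP(u)^q\mu_Y(2\lambda B)\Big),
\]
as required.

Otherwise $\mu_Y(\lambda B\setminus G)\le\epsilon\mu_Y(B)$. The function $f$ is $16t$-Lipschitz on $G$. This follows from \eqref{eq:tele} for pairs at distance at most $r/4$, and from $0\le f\le r/2$ for the other pairs. Let $v$ be a $16t$-Lipschitz extension of $f|_G$ to $X$. It takes each of the values $0$ and $r/2$ on at least a proportion $\theta/4$ of $B\cap Y$, so $\osc(v,B)\ge\theta r/8$. By (F1), $g_v\le g_u$ almost everywhere on $G$. Thus \eqref{eq:star}, applied to $v$, gives
\[
\frac\theta8\le C\Big(\frac1{\mu_Y(B)}\int_{\lambda B}g_u^p\,d\mu_Y\Big)^{1/p}+32\,Ct\epsilon^{1/p}.
\]
The last term equals $\theta/16$. H\"older's inequality now yields $\mu_Y(B)\le C_1\int_{\lambda B}g_u^q\,d\mu_Y$, which again suffices.

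\smallskip
\textbf{Step 3: Conclusion.} By Step 2, \eqref{eq:ind} holds with $\eta=0$. Hence $S_{2\Delta}^q\le C_1D_1M^Y_{4\lambda\Delta}g_u^q$. Insert this into \eqref{eq:tele} and apply Lemma \ref{lem:ptw} at scale $r_1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
We may assume that $\epsilon$ is small in terms of $D$ and $\lambda$, since $\epsilon\le c$. For $x\in Y$ and $r<r_0$,
\[
0<\mu_Y(B(x,2r))\le D\mu(B(x,r)\cap\Omega_r)\le2D\mu_Y(B(x,r)),
\]
where positivity follows from Definition \ref{def:fill}(1). Now let $B=B(x,r)$ with $r<r_0/(10\lambda)$, and put $F=\lambda B\cap\Omega_{\lambda r}\setminus Y$. Then
\[
\mu(F)\le2\epsilon\mu_Y(\lambda B)\le A\epsilon\mu_Y(B)\le\mu_Y(B),\qquad A=A(D,\lambda).
\]
The Poincar\'e inequality of $\Omega_{\lambda r}$ on $B$ shows that $F$ is an $(A\epsilon,4C)$-patch. Proposition \ref{prop:main} applies once $c$ is decreased by a factor depending on $D$ and $\lambda$.
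\end{proof}

\section{Proof that sets with Poincar\'e inequalities are fillable}\label{sec:conv}

In this section $X$ is $p$-PI and $Y$ is $q$-PI, with $q>p$. A bi-Lipschitz change of metric affects the conclusions only by changing $D$ and $\lambda$ and by multiplying $\epsilon$ and $C$ by fixed constants. By (F3) we may therefore assume that $X$ is geodesic. By (F4) we fix $p<q_0<q_1<q$ such that $Y$ is $q_0$-PI, and we let $a_i$ be the exponent dual to $q_i/p$. Thus
\begin{equation}\label{eq:exp}
\frac1{pa_i}=\frac1p-\frac1{q_i}<\frac1p-\frac1q .
\end{equation}
The constants $A$ and $\lambda$, and those implied by $\lesssim$, may increase from line to line. They never depend on functions, balls, scales, or the parameter $T$ introduced below.

\subsection{Weights}

Let $w\ge0$ vanish off $Y$, and let $B$ be a ball of radius $t$ centered on $Y$. We say that $w$ {\sc controls} $B$ if
\[
\osc(u,B)^p\le\frac{t^p}{\mu_Y(B)}\int_{\lambda B}g_u^p\,w\,d\mu\quad\text{for all Lipschitz }u.
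\]

\begin{lemma}\label{lem:weight}
Every ball $B$ centered on $Y$ is controlled by a weight $w_B$ that vanishes off $Y\cap\lambda B$ and satisfies $\int w_B^{a_0}\,d\mu\lesssim\mu_Y(B)$.
\end{lemma}

\begin{proof}
Let $\mathbf u=(u_1,\dots,u_n)$ be Lipschitz and put $G=(\sum_jg_{u_j}^p)^{1/p}$. For fixed $z$, the function $\|\mathbf u-\mathbf u(z)\|_{\ell^p}$ has pointwise Lipschitz constant at most $G$. So (F2) gives, for $y,z\in B\cap Y$,
\[
\|\mathbf u(y)-\mathbf u(z)\|_{\ell^p}\lesssim t\big(M^Y_{At}G^{q_0}(y)^{1/q_0}+M^Y_{At}G^{q_0}(z)^{1/q_0}\big).
\]
Average over $y$ and $z$. Since $q_0>1$, the weak type estimate and Kolmogorov's inequality bound the right side. With Minkowski's inequality on the left, we obtain
\[
\sum_j\osc(u_j,B)^p\lesssim t^p\Big\|\sum_jg_{u_j}^p\Big\|_E,\qquad E=L^{q_0/p}\big(\lambda B,\mu_Y/\mu_Y(B)\big).
\]
By homogeneity, every convex combination of functions $g_u^p$ with $\osc(u,B)=t$ has norm $\gtrsim1$ in $E$. The Hahn--Banach theorem gives $w\in E^*$ of norm $\lesssim1$ whose pairing with each such $g_u^p$ is at least $1$. Take $w_B=|w|$.
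\end{proof}

Measure density allows one weight to serve all scales below a given one. Note that, by doubling, it holds for radii up to any fixed multiple of $\diam Y$.

\begin{lemma}\label{lem:multi}
Suppose that $Y$ has the measure density property, and fix $L\ge1$. For each $0<r\le2\diam Y$ there is a weight $w$ that controls every ball centered on $Y$ of radius at most $Lr$, and such that
\[
\int_{B(x,3r)}w^{a_1}\,d\mu\lesssim\mu(B(x,r))\quad\text{for all }x\in Y.
\]
\end{lemma}

\begin{proof}
Cover $X\setminus Y$ by Whitney balls $W_i=B(z_i,r_i)$, where $r_i=\dist(z_i,Y)/10$ and the balls $\frac15W_i$ are disjoint. Let $\phi_i$ be a partition of unity on $X\setminus Y$, with $\phi_i=0$ off $2W_i$ and $\LIP(\phi_i)\lesssim1/r_i$. Let $y_i\in Y$ be nearest to $z_i$, and put $B_i=B(y_i,100r_i)\supset W_i$ and $w_i=w_{B_i}$. The Whitney extension
\[
Eu=u\ \text{ on }Y,\qquad Eu=\sum_i\phi_i\,u_{B(y_i,r_i)\cap Y}\ \text{ on }X\setminus Y
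\]
is Lipschitz, and $g_{Eu}\lesssim\osc(u,B_i)/r_i$ on $W_i$.

Let $B$ be centered on $Y$ with radius $t\le Lr$. If $W_i$ meets $B$, then $r_i\le t/9$, and $\mu(W_i)\lesssim\mu_Y(B_i)$ by measure density. Using measure density again, together with (F3), (F1) and Lemma \ref{lem:weight}, we get
\[
\osc(u,B)^p\lesssim\frac{t^p}{\mu(B)}\int_Bg_{Eu}^p\,d\mu\lesssim\frac{t^p}{\mu_Y(B)}\int_{AB}g_u^p\Big(1_Y+\sum_{r_i\le Lr}w_i\Big)d\mu .
\]
Let $w$ be a suitable multiple of the function in parentheses.

To estimate $w$, let $\psi\ge0$ vanish off $B(x,3r)$. By H\"older's inequality,
\[
\int\psi w_i\,d\mu\lesssim\mu(W_i)\Big(\fint_{\lambda B_i}\psi^{q_0/p}\,d\mu\Big)^{p/q_0}\lesssim\int_{\frac15W_i}\big(M\psi^{q_0/p}\big)^{p/q_0}\,d\mu .
\]
Among the indices with $r_i\le Lr$, only those with $W_i\subset B(x,Ar)$ contribute. Since $q_1>q_0$, the maximal theorem bounds their sum by a multiple of $\mu(B(x,r))^{1/a_1}\|\psi\|_{q_1/p}$. The estimate follows by duality.
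\end{proof}

\subsection{Trading a weight for added measure}\label{sub:smooth}

\begin{lemma}\label{lem:smooth}
Fix $\kappa\in(0,\frac12]$ and $L\ge1$. Let $U\subsetneq X$ be open, and put
\[
h=\dist(\cdot,X\setminus U),\qquad N=\bigcup_{y\in Y\cap U}B(y,\kappa h(y)).
\]
Let $T\ge1$. Suppose that $w\le T$ almost everywhere off $U$, and that $\fint_{B(y,2h(y))}w\,d\mu\le T$ for all $y\in Y\cap U$. If $w$ controls $B=B(x,t)$ and $h(x)\le Lt$, then all Lipschitz $u$ satisfy
\[
\osc(u,B)^p\lesssim\frac{Tt^p}{\mu_Y(B)}\int_{AB\cap(Y\cup N)}g_u^p\,d\mu .
\]
\end{lemma}

\begin{proof}
Cover $Y\cap U$ by balls $P_i=B(y_i,\kappa h(y_i)/10)$, where $y_i\in Y\cap U$ and the balls $\frac15P_i$ are disjoint. The balls $10P_i$ lie in $N$ and have bounded overlap. If $2P_j$ meets $P_i$, then the two radii are comparable and $P_j\subset10P_i$. Take a partition of unity $\phi_i$ on $Y\cap U$, with $\phi_i=0$ off $2P_i$ and $\LIP(\phi_i)\lesssim1/h(y_i)$. Define
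\[
\tilde u=\sum_i\phi_i\,u_{P_i}\ \text{ on }Y\cap U,\qquad\tilde u=u\ \text{ on }Y\setminus U.
\]
We have $|\tilde u-u|\lesssim h\LIP(u)$, and $\tilde u$ is $A\LIP(u)$-Lipschitz on each $P_i\cap Y$. It follows that $\tilde u$ is Lipschitz on $Y$. By (F3),
\[
g_{\tilde u}^p\lesssim\fint_{10P_i}g_u^p\,d\mu\ \text{ a.e. on }P_i\cap Y,\qquad\int_{P_i}|u-\tilde u|^p\,d\mu_Y\lesssim h(y_i)^p\int_{10P_i}g_u^p\,d\mu .
\]
By hypothesis and doubling, $\int_{P_i}w\,d\mu\lesssim T\mu(P_i)$. Almost everywhere on $Y\setminus U$ we have $g_{\tilde u}^pw\le Tg_u^p$. The balls $P_i$ that meet $\lambda B$ have $h(y_i)\lesssim t$. Summing over them gives
\[
\int_{\lambda B}g_{\tilde u}^p\,w\,d\mu+t^{-p}\int_B|u-\tilde u|^p\,d\mu_Y\lesssim T\int_{AB\cap(Y\cup N)}g_u^p\,d\mu .
\]
Finally, $\osc(u,B)\le\osc(\tilde u,B)+2\fint_B|u-\tilde u|\,d\mu_Y$, and $w$ controls $B$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:patch}]
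Given $B=B(x,t)$, let $U=\{Mw_B>T\}$. The maximal theorem gives $\mu(U)\lesssim T^{-a_0}\mu_Y(B)$. For large $T$ the set $U$ cannot contain $B$, so $h(x)\le t$. Each ball $B(y,2h(y))$ with $y\in U$ meets $X\setminus U$, so the average of $w_B$ over it is at most $T$. By Lemma \ref{lem:smooth}, the set $U\setminus Y$ is an $(AT^{-a_0},AT^{1/p})$-patch. For this pair, $C\epsilon^{1/p-1/q}\to0$ as $T\to\infty$, by \eqref{eq:exp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}

The implication (c)$\Rightarrow$(b) is clear, and (b)$\Rightarrow$(a) is Theorem \ref{thm:suff}. We prove (a)$\Rightarrow$(c). By \eqref{eq:exp}, it suffices to show that $Y$ is $(AT^{-a_1},AT^{1/p})$-fillable for all large $T$.

\smallskip
\textbf{Step 1: Balls that are never nearly tangent.} Let $\sigma\in(0,1)$ be small in terms of the doubling constant of $X$. Put $\tau=\sigma/100$ and $t_k=\tau^k$ for $k\in\Z$. For each $k$, take a maximal $t_k$-separated set. Assign to its points $x$, one at a time, radii $r_x\in[3t_k,4t_k]$ such that
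\[
|d(x,x')-r_x-r_{x'}|\ge\sigma t_k\qquad(x\ne x').
\]
This is possible because only boundedly many $x'$ lie within $9t_k$ of $x$, and each excludes an interval of length $2\sigma t_k$. Call the balls $B(x,r_x)$ the balls of level $k$. Since $X$ is geodesic, we have the following property.

\begin{itemize}
\item[(G)] Two balls of level $k$ at distance less than $\sigma t_k$ contain a common ball of radius $\sigma t_k/2$.
\end{itemize}
Put $L_0=300/(\sigma\tau)$.

\smallskip
\textbf{Step 2: The filling.} Let $r\le2\diam Y$, and let $w$ be given by Lemma \ref{lem:multi} with $L=8L_0$. Let $U$ be the union of the balls of radius at most $r$ over which $w$ has average greater than $T$. Then
\begin{equation}\label{eq:U}
\mu(U\cap B(x,r))\lesssim T^{-a_1}\mu(B(x,r))\qquad(x\in Y).
\end{equation}
For large $T$ it follows that $h=\dist(\cdot,X\setminus U)\le r/10$ on $Y$. Hence $U$, $w$ and $T$ satisfy the hypotheses of Lemma \ref{lem:smooth}.

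The sets $Y_k=\{y\in Y:h(y)\ge100t_k\}$ increase with $k$. Let $V_k=\emptyset$ for all $k\le k_0$, where $Y_{k_0}=\emptyset$. For $k>k_0$, \emph{select} the balls of level $k$ whose centers are at distance less than $t_k$ from $V_{k-1}\cup Y_k$, and let $V_k$ be their union. Put
\[
V=\bigcup_kV_k,\qquad\Omega_r=\Omega=Y\cup\overline V .
\]
If $z\in V_{k-1}\cup Y_k$, then $B(z,2t_k)$ lies in a selected ball of level $k$. In particular, $V$ contains the set $N$ of Lemma \ref{lem:smooth} for $\kappa=\tau/50$, and so $Y\cap U\subset V$.

\smallskip
\textbf{Step 3: Chains.} Let $z\in V$, say $z\in V_{m-1}$. For $j\ge m$, choose a selected ball $P_j\supset B(z,2t_j)$ of level $j$. We continue the chain to lower levels, starting from $j=m$. Given $P_j$, there is $z_j\in V_{j-1}\cup Y_j$ within $t_j$ of its center, so that $B(z_j,2t_j)\subset P_j$.

If $z_j\in V_{j-1}$, let $P_{j-1}$ be a selected ball of level $j-1$ containing $z_j$. Moving from $z_j$ along a geodesic toward the center of $P_{j-1}$, we find a ball of radius $t_j$ in $P_j\cap P_{j-1}$. If $z_j\notin V_{j-1}$, we stop, put $k=j$, and call $y=z_k$ the \emph{root} of $z$. Then $y\in Y_k\setminus Y_{k-1}$.

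With $z_{m+1}=z$, we have $d(z_{j+1},z_j)<5t_j$ for $k\le j\le m$. Summing these distances gives, for all $j\ge k$,
\begin{equation}\label{eq:chain}
\dist(z,P_j)\le6t_{j+1},\quad P_j\subset B(z,9t_j),\quad d(z,y)\le6t_k,\quad94t_k\le h(z)<106t_{k-1}.
\end{equation}
In particular, the chain includes every level $j$ with $106t_j\le h(z)$. Also $V\subset U$ and $\dist(\cdot,Y)\le h/10$ on $V$, so $\Omega\setminus Y\subset U$. By \eqref{eq:U} and measure density, condition (1) of Definition \ref{def:fill} holds with $\epsilon=AT^{-a_1}$.

Next, let $z\in V$ and $t\le Ar$. If $t\ge h(z)$, then $B(z,t)\supset B(y,t/2)$. If $t<h(z)$, then $B(z,t)\supset P_j$, where $106t_j\le t<106t_{j-1}$. In both cases
\[
\mu(B(z,t)\cap(Y\cup V))\gtrsim\mu(B(z,t)).
\]
This bound holds for $z\in Y$ by measure density, and hence for all $z\in\Omega$ by approximation. So $\Omega$ is doubling at scale $Ar$, uniformly in $T$. The set $\Omega\setminus(Y\cup V)$ has no density points and is therefore null.

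\smallskip
\textbf{Step 4: The Poincar\'e inequality.} Write $\cM_t=(M_t^\Omega g_u^p)^{1/p}$. The balls $P_j$ lie in $\Omega$, and consecutive ones overlap in a set of comparable measure. By (F3) and telescoping,
\begin{equation}\label{eq:chain2}
|u(z)-u_{P_j}|+\fint_{P_j}|u-u_{P_j}|\,d\mu\lesssim t_j\cM_{9t_j}(z)\qquad(z\in V,\ j\ge k).
\end{equation}
Let $z,z'\in Y\cup V$ with $0<\Delta=d(z,z')<4r$. We claim that
\begin{equation}\label{eq:goal}
|u(z)-u(z')|\lesssim T^{1/p}\Delta\big(\cM_{A\Delta}(z)+\cM_{A\Delta}(z')\big).
\end{equation}

Suppose first that $\max\{h(z),h(z')\}\ge L_0\Delta$. Choose $j$ with $\sigma t_{j+1}/2<\Delta\le\sigma t_j/2$. Then $h(z),h(z')\ge106t_j$. So both points lie in $V$, and their chains contain balls $P_j$ and $P_j'$ of level $j$. By \eqref{eq:chain}, these balls are at distance at most $\Delta+12t_{j+1}<\sigma t_j$. Now (G) and \eqref{eq:chain2} give \eqref{eq:goal}.

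Suppose instead that $h(z),h(z')<L_0\Delta$. If $z\in V$, let $y$ be its root and put $t_*=t_k$. Otherwise $z\in Y\setminus U$, and we put $y=z$ and $t_*=0$. For $t_*\le t\le2L_0\Delta$ with $t>0$, we have $h(y)\le100t/\tau$ and $d(z,y)\le6t$. Lemma \ref{lem:smooth} and measure density therefore give
\[
\osc(u,B(y,t))\lesssim T^{1/p}\,t\,\cM_{A\Delta}(z).
\]
If $z\in V$, then $B(y,t_*)\subset P_k$, so \eqref{eq:chain2} and measure density give $|u(z)-u_{B(y,t_*)\cap Y}|\lesssim t_*\cM_{9t_*}(z)$. Telescoping over dyadic radii now shows, in either case, that
\[
|u(z)-u_{B(y,t)\cap Y}|\lesssim T^{1/p}\Delta\,\cM_{A\Delta}(z)\qquad(L_0\Delta\le t\le2L_0\Delta).
\]
The same holds for $z'$ and the corresponding point $y'$. Since $d(y,y')\le L_0\Delta$, we have $B(y',L_0\Delta)\subset B(y,2L_0\Delta)$. The averages over these two balls differ by at most $A\osc(u,B(y,2L_0\Delta))$, and \eqref{eq:goal} follows.

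By Lemma \ref{lem:ptw}, $\Omega_r$ satisfies condition (2) of Definition \ref{def:fill} with $C=AT^{1/p}$. Finally, if $Y$ is bounded, then the filling for $r=2\diam Y$ has diameter less than $r$, and so it serves for all larger scales as well. \qed

\section{Application: Loewner subsets of the plane}\label{sec:planar}

In this section $X=\R^2$ with Lebesgue measure.

\subsection{Shape and separation of the holes}

The next lemma is \cite[Theorem 4.40]{EG} for carpets; the presence of interior points is discussed in \cite{GR}. We give a short proof that covers all closed sets.

\begin{lemma}\label{lem:shape}
If $Y$ is Ahlfors $2$-regular and $2$-PI, then it satisfies \textup{(1)} and \textup{(2)}.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.13]{HK} and \cite[Theorem 3.3]{Ko}, in the form stated in \cite[Theorem 4.33]{EG}, there is $C\ge2$ with two properties. First, $Y$ is $C$-quasiconvex. Second, any $a,b\in Y\setminus B(z,t)$ are joined in $Y\setminus B(z,t/C)$ by a curve of length at most $C|a-b|$. This is stated for $z\in Y$, and it holds for all $z\in\R^2$ after increasing $C$.

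We also use Janiszewski's theorem \cite{Po}: if two closed subsets of $\hat{\mathbb C}$ have connected or empty intersection, and neither separates two given points, then their union does not separate them.

Let $R$ be a component of $\hat{\mathbb C}\setminus\hat Y$. It is simply connected, since $\hat Y$ is a continuum. Let $(P,P')$ be either of the pairs
\[
\big(\hat{\mathbb C}\setminus B(z,2Ct),\ \hat{\mathbb C}\setminus B(z,2t)\big),\qquad\big(\overline B(z,t/4C),\ \overline B(z,3t/4)\big).
\]
The set $\hat Y\cap P$ lies in a compact connected set $\Sigma\subset\hat Y\cap P'$, possibly empty. Two points of $R\setminus P'$ are separated neither by $\hat Y$ nor by $P\cup\Sigma$, and these sets intersect in $\Sigma$. So the two points can be joined in $R\setminus P$. Thus $R$ is linearly locally connected with constant $4C$. By Gehring's characterization \cite{GH}, it is a $K(C)$-quasidisk.

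For (2), take $z\in R$ and $z'\in R'$ in distinct holes, and put $t=2C|z-z'|$. The set $Y\cap\partial B(z,t)$ lies in a compact connected set $\Sigma\subset Y\cap\overline B(z,3Ct)\setminus B(z,t/C)$, possibly empty. The sets
\[
E_1=(Y\cap\overline B(z,t))\cup\Sigma,\qquad E_2=(\hat Y\setminus B(z,t))\cup\Sigma
\]
intersect in $\Sigma$, and their union $\hat Y$ separates $z$ from $z'$. The set $E_2$ misses the segment $[z,z']$, so $E_1$ must separate these points. Hence one of $R,R'$ lies in $\overline B(z,3Ct)$. This gives (2) with $s=1/(12C^2)$.
\end{proof}

It remains to prove the last assertion of Theorem \ref{thm:planar}. From now on we assume (1) and (2), and $1\le q<\infty$. Quasicircles have bounded turning and both of their sides are uniform domains \cite{GH}. So there is $A=A(K)\ge1$ such that every hole $R$ has the following properties.

\begin{itemize}
\item[(Q1)] Any $z,z'\in\partial R$ are joined by an arc in $\partial R$ of diameter at most $A|z-z'|$.
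\item[(Q2)] If $z\in R$ and $t\le\diam R$, then $R\cap B(z,t)$ contains a disk of radius $t/A$.
\item[(Q3)] If $z\in Y$ and $t\le\diam Y$, then some $z'\in B(z,t)$ has $\dist(z',R)\ge t/A$.
\item[(Q4)] Points $z,z'$ at distance at least $t>0$ from $R$ are joined by a curve of diameter at most $A|z-z'|$ that stays at distance at least $t/A$ from $R$.
\end{itemize}
We keep this $A$ fixed and put $\kappa=\min\{s,1\}/(1000A)$.

\subsection{Sufficiency of the length--area condition}

\begin{lemma}\label{lem:arc}
Let $\delta_0=\kappa/(4A^2)$. Let $a,b\in Y$, and put $\rho(z)=\min\{|z-a|,|z-b|\}$. Every Jordan curve $\Gamma\subset\R^2$ that separates $a$ from $b$ has a point $z$, with $\rho(z)\le4A|a-b|$, such that $\Gamma\cap\overline B(z,\rho(z)/2)$ contains a $\delta_0\rho(z)$-essential arc.
\end{lemma}

\begin{proof}
Call $z$ \emph{clear} if it is at distance at least $\delta_0\rho(z)$ from every hole of diameter at least $\rho(z)/10$. We first find a clear point on $\Gamma$.

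Replace each component of $[a,b]\setminus Y$ by an arc as in (Q1). This gives a path in $Y$ from $a$ to $b$ on which $\rho\le2A|a-b|$. On this path choose points $z_0,\dots,z_n$ with $\rho_j=\rho(z_j)>0$ and $|z_{j+1}-z_j|\le\kappa\rho_j$. We do this in such a way that $B(a,2|z_0-a|)$ and $B(b,2|z_n-b|)$ miss $\Gamma$.

By (2), the disk $B(z_j,10A\kappa\rho_j)$ meets at most one hole of diameter at least $\rho_j/40$. By (Q3), some $z_j'\in B(z_j,\kappa\rho_j)$ is therefore at distance at least $\kappa\rho_j/A$ from all holes of that size. Since $\rho_j/2\le\rho_{j+1}\le2\rho_j$, both $z_j'$ and $z_{j+1}'$ are at distance at least $\kappa\rho_j/(2A)$ from all holes of diameter at least $\rho_j/20$. If one of these holes meets $B(z_j,10A\kappa\rho_j)$, join the two points by the curve that (Q4) provides for it. Otherwise join them by a segment. In both cases the curve lies in $B(z_j,5A\kappa\rho_j)$, where $\rho_j/2\le\rho\le2\rho_j$, and it stays at distance at least $\kappa\rho_j/(2A^2)$ from all of these holes. So it consists of clear points.

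The resulting path from $z_0'$ to $z_n'$ meets $\Gamma$ at a clear point $z$ with $\rho(z)\le4A|a-b|$. Since $\Gamma$ encloses $a$ or $b$, it is not contained in $B(z,\rho(z))$. Follow it from $z$ until it first reaches $\partial B(z,\rho(z)/2)$. This arc does not lie in the $\delta_0\rho(z)$-neighborhood of a hole of diameter at least $\rho(z)/10$, because $z$ is clear. Its diameter is too large for the neighborhood of any smaller hole.
\end{proof}

\begin{proof}[Proof that \textup{(3)} implies Ahlfors regularity and the Poincar\'e inequality]
\mbox{}

\textbf{Step 1: Ahlfors regularity.} Let $B=B(x,r)$ with $x\in Y$ and $r\le\diam Y$, and put $\delta_1=\kappa/(2A)$. The disk $B(x,2\kappa r)$ meets at most one hole of diameter at least $r/10$. By (Q3), some $z\in B(x,\kappa r)$ is at distance at least $2\delta_1r$ from all such holes. The horizontal segments of length $r/2$ that start in $B(z,\delta_1r)$ lie in $B$ and are $\delta_1r$-essential. Let $\ell_1$ and $F$ be given by (3) for $\delta_1$. By Fubini's theorem,
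\[
2\delta_1\ell_1r^2\le|Y\cap B|+|F|\le|Y\cap B|+\delta_1\ell_1r^2 .
\]
So $Y$ is Ahlfors $2$-regular.

\smallskip
\textbf{Step 2: The Poincar\'e inequality.} Let $\delta\le\delta_0/4$, and let $\ell$ be given by (3). The implicit constants below do not depend on $\delta$ or $\ell$. Consider the disks $Q=B(\zeta,t_Q)$ with $t_Q\in2^{\Z}$ and $\zeta\in\frac{t_Q}{10}\Z^2$, and let $F_Q$ be the corresponding sets from (3).

In Lemma \ref{lem:arc}, choose $Q$ with $2\rho(z)\le t_Q<4\rho(z)$ and $|\zeta-z|\le t_Q/10$. Then $Q$ contains the arc, which is $\delta t_Q$-essential, and $Q$ contains $a$ or $b$. Hence
\[
\Ha\big(\Gamma\cap Q\cap(Y\cup F_Q)\big)\ge\ell t_Q
\]
for some $Q$ in the family $\mathcal Q_{ab}$ of those disks that contain $a$ or $b$ and have $t_Q\le16A|a-b|$.

Let $u\in C_c^\infty(\R^2)$. Almost every level set of $u$ between $u(a)$ and $u(b)$ is a finite disjoint union of smooth Jordan curves, one of which separates $a$ from $b$. The coarea formula gives
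\[
\ell\,|u(a)-u(b)|\le\sum_{Q\in\mathcal Q_{ab}}\frac1{t_Q}\int_{Q\cap(Y\cup F_Q)}|\nabla u| .
\]
Let $B=B(x,r)$ with $x\in Y$ and $r\le2\diam Y$, and average over $a,b\in B\cap Y$. Only disks that meet $B$ and have $t_Q\le32Ar$ occur, and they lie in $\lambda B$ for $\lambda=65A$. Those of a given radius $t$ have bounded overlap, and there are $\lesssim(r/t)^2$ of them. Therefore
\[
\ell\osc(u,B)\lesssim\sum_Q\frac{t_Q}{r^2}\int_{Q\cap(Y\cup F_Q)}|\nabla u|
\lesssim r\Big(\frac1{|B\cap Y|}\int_{\lambda B\cap Y}|\nabla u|+\delta\ell^{q'}\|\nabla u\|_{L^\infty(\lambda B)}\Big).
\]
By mollification this extends to Lipschitz $u$, with $\LIP(u)$ in the last term. It extends trivially to $r>2\diam Y$.

For $q=1$ this is the desired inequality. For $q>1$ it is \eqref{eq:star} with $p=1$, $C\approx1/\ell$ and $\epsilon=\delta\ell^{q'}$. Then $C\epsilon^{1-1/q}\lesssim\delta^{1/q'}$, so Proposition \ref{prop:main} applies when $\delta$ is small.
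\end{proof}

\subsection{Necessity of the length--area condition}

\begin{proof}[Proof that Ahlfors regularity and the Poincar\'e inequality imply \textup{(3)}]
If $q>1$, use (F4) to choose $q_0\in(1,q)$ such that $Y$ is $q_0$-PI. If $q=1$, let $q_0=1$. Let $\lambda$ be the inflation constant of the $(1,q_0)$-inequality. Fix $\delta$, and rescale so that the disk $B$ has radius $1$. Implicit constants may now depend on $\delta$, but not on $B$.

\smallskip
\textbf{Step 1: Finitely many obstacles.} Call a hole \emph{large} if its diameter is at least $\delta/10$. Large holes are at least $10\kappa\delta$ apart. Call $\zeta\in2B\cap\kappa\delta\Z^2$ \emph{free} if $B(\zeta,2\kappa\delta)$ meets no large hole. For such $\zeta$, let $Z_\zeta$ be the union of $B(\zeta,2\kappa\delta)$ and all holes that meet it. Then $Z_\zeta$ is open, $Z_\zeta\subset B(\zeta,\delta/8)$, and $\partial Z_\zeta\subset Y$. There are $\lesssim1$ free points.

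Let $\gamma\subset B$ be $\delta$-essential. It has a point $z$ at distance at least $3\kappa\delta$ from all large holes. Indeed, if $\gamma$ comes closer than this to a large hole, then it has a point at distance exactly $3\kappa\delta$ from that hole, and this point will do. Choose a grid point $\zeta$ within $\kappa\delta$ of $z$; it is free. Choose also $z'\in\gamma$ with $|z'-z|\ge\delta/2$. Then
\begin{equation}\label{eq:zz}
z\in Z_\zeta,\qquad z'\notin Z_\zeta,\qquad\dist(\{z,z'\},\partial Z_\zeta)\ge\kappa\delta .
\end{equation}

\smallskip
\textbf{Step 2: A potential that is constant on holes.} Fix a free $\zeta$ and write $Z=Z_\zeta$. We construct a compactly supported $v\in W^{1,q_0'}(\R^2)$ such that $\|\nabla v\|_{q_0'}\lesssim1$, $v$ is constant on each hole, and $v=1_Z$ at distance more than $\kappa\delta/2$ from $\partial Z$.

Let $\xi=\kappa\delta/(100\lambda)$, and note that $\xi\le\diam\partial Z\le\diam Y$. Take the closed squares of the grid $\xi\Z^2$ that meet $Z$. The sum of their oriented boundaries is a cycle $\mathcal C$ with $\lesssim1$ edges. Its vertices lie within $2\xi$ of $\partial Z\subset Y$, and its winding number equals $1_Z$ at distance more than $2\xi$ from $\partial Z$.

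For a vertex $e$, let $\nu_e$ be normalized Lebesgue measure on $Y\cap B(e,3\xi)$. For an edge $[e,e']$ and smooth $u$, Ahlfors regularity and the Poincar\'e inequality give
\[
\Big|\int u\,d\nu_{e'}-\int u\,d\nu_e\Big|\lesssim\|\nabla u\|_{L^{q_0}(Y\cap B(e,8\lambda\xi))}.
\]
By the Hahn--Banach theorem there is a vector field $W_{ee'}$, vanishing off $Y\cap B(e,8\lambda\xi)$, with $\|W_{ee'}\|_{q_0'}\lesssim1$ and
\[
\int W_{ee'}\cdot\nabla u=\int u\,d\nu_{e'}-\int u\,d\nu_e .
\]
The sum $W$ of these fields over $\mathcal C$ is divergence free and compactly supported. So $JW=\nabla v$ for a compactly supported $v\in W^{1,q_0'}$, where $J$ is rotation by $\pi/2$. Since $W$ vanishes off $Y$, the function $v$ is constant on each hole.

Let $\dist(z_0,\partial Z)>\kappa\delta/2$. Then $v$ is constant near $z_0$, and
\[
2\pi v(z_0)=-\int\nabla v(x)\cdot\frac{x-z_0}{|x-z_0|^2}\,dx=\int W\cdot\nabla\arg(x-z_0)\,dx .
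\]
On $B(e,9\lambda\xi)$ choose a branch $\vartheta$ of $\arg(x-z_0)$. The edge $[e,e']$ contributes
\[
\vartheta(e')-\vartheta(e)+\psi(e')-\psi(e),\qquad\text{where }\psi(e)=\int(\vartheta-\vartheta(e))\,d\nu_e .
\]
The numbers $\psi(e)$ do not depend on the branch, so they cancel along $\mathcal C$. Thus $v(z_0)$ is the winding number of $\mathcal C$ about $z_0$, which is $1_Z(z_0)$.

\smallskip
\textbf{Step 3: Choosing the holes.} For large $T$, put $U_\zeta=\{M|\nabla v|>T\}$. Let $F$ be the union of the holes that are contained in $U_\zeta$ for some free $\zeta$. If $q>1$, then $|F|\lesssim T^{-q_0'}$. If $q=1$, then $F$ is empty.

Fix $\zeta$ again and write $U=U_\zeta$. The precise representative of $v$ is defined at every $x\notin U$, and
\begin{equation}\label{eq:good}
\fint_{B(x,\rho)}|v-v(x)|\lesssim T\rho\qquad(\rho>0).
\end{equation}
In particular, $v$ is Lipschitz off $U$ with constant $\lesssim T$. We claim that the same is true on the larger set
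\[
G=(\R^2\setminus U)\cup\bigcup\{R:R\text{ is a hole and }R\not\subset U\}.
\]
For each hole $R\not\subset U$, pick $x_R\in R\setminus U$. Let $x\notin U$, $x'\in R$ and $\rho=|x-x'|$. If $\diam R\le\rho$, then $|v(x)-v(x')|=|v(x)-v(x_R)|\lesssim T\rho$. Otherwise, by (Q2), $R$ occupies a definite proportion of $B(x,2\rho)$, and \eqref{eq:good} gives the same bound. Finally, suppose that $x\in R$ and $x'\in R'$ lie in distinct holes of this kind, with $\diam R\le\diam R'$. By (2) we have $|x_R-x'|\le(1+1/s)|x-x'|$, so the previous case applies to $x_R$ and $x'$. This proves the claim.

Let $\tilde v$ be an extension of $v|_G$ to $\R^2$ with Lipschitz constant $C_2T$, where $C_2\lesssim1$ is independent of $T$ and $\zeta$. Now let $\gamma$, $\zeta$, $z$ and $z'$ be as in Step 1. By \eqref{eq:zz}, $\nabla v$ vanishes within $\kappa\delta/2$ of $z$ and of $z'$. So $M|\nabla v|\lesssim1$ at these points, and they lie outside $U$ when $T$ is large. Hence $\tilde v(z)=1$ and $\tilde v(z')=0$. On $\gamma\setminus(Y\cup F)$ the function $\tilde v$ takes only countably many values. Therefore
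\[
1\le\Ha\big(\tilde v(\gamma\cap(Y\cup F))\big)\le C_2T\,\Ha\big(\gamma\cap(Y\cup F)\big).
\]
Put $\ell=1/(C_2T)$. If $q>1$, then $|F|\lesssim\ell^{q_0'}$ with $q_0'>q'$, and so $|F|\le\delta\ell^{q'}$ for large $T$. This proves (3) and completes the proof of Theorem \ref{thm:planar}.
\end{proof}

\subsection{Ahlfors regularity is not enough}

\begin{example}\label{ex}
Fix $q\in[1,\infty)$ and $s>0$. Choose integers $j<n$ of the same parity with $j^2\ge qn$ and $(n-j)/(3j)\ge s$. Divide $[0,1]^2$ into $n^2$ equal squares. Keep the leftmost column intact, remove the open central $j\times j$ block, and call the other $m=n^2-n-j^2$ squares \emph{active}. Repeat the procedure in every active square, and let $Y$ be the set that remains.

The holes are squares, together with the exterior of $[0,1]^2$, and they satisfy (1) and (2). Each active square contains an intact column, so $Y$ is Ahlfors $2$-regular.

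Let $f_k(0)=0$. Let $f_k'=(n/(n-1))^k$ at the points of $[0,1]$ whose first $k$ digits in base $n$ are all nonzero, and $f_k'=0$ elsewhere. Put $u_k(x,y)=f_k(x)$. Almost everywhere on $Y$, the gradient of $u_k$ vanishes outside the active squares of generation $k$. Since $m/n^2\le1-(q+1)/n<(1-1/n)^q$,
\[
\int_Y|\nabla u_k|^q\le\Big(\frac m{n^2}\Big(\frac n{n-1}\Big)^q\Big)^k\longrightarrow0 .
\]
But $u_k=0$ for $x\le1/n$ and $u_k\ge1/(n-1)$ for $x\ge2/n$, and both of these parts of $Y$ have positive area. So $Y$ is not $q$-PI.
\end{example}

\end{document}
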